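\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\zt}{\mathbb Z_2}
\newcommand{\wbar}{\overline w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\io}{\iota}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stiefel-Whitney classes of Spin manifolds]
{Stiefel-Whitney classes and nonimmersions of Spin and Spin$^c$ manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

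\begin{abstract}
For every $n$, we find the largest $c$ such that some Spin $n$-manifold has nonzero dual Stiefel-Whitney class $\wbar_c$, and hence the strongest nonimmersion that these classes detect. We do the same for Spin$^c$ manifolds. More generally, we determine all relations among the Stiefel-Whitney classes of $n$-dimensional Spin or Spin$^c$ manifolds, in terms of the Anderson-Brown-Peterson splitting. Existence is proved using configuration spaces, and nonexistence using Brown-Gitler spectra.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\alpha(n)$ be the sum of the binary digits of $n$. Cohen (\cite{Coh}) proved that all $n$-manifolds immerse in $\R^{2n-\alpha(n)}$, and Stiefel-Whitney classes show that this is best possible. Prompted by a question of Hopkins, Davis and Wilson (\cite{DW}) asked which nonimmersions these classes detect among orientable and Spin manifolds. They gave a closed formula in the orientable case, which had been studied in \cite{MP}, \cite{BP}, and \cite{P}. The Spin case, which goes back to \cite{R} and \cite{W}, was left open, and we settle it here.

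Manifolds are smooth and, unless a boundary is mentioned, closed. If the normal Stiefel-Whitney class $\wbar_c$ of an $n$-manifold is nonzero, then the manifold does not immerse in $\R^{n+c-1}$. As in \cite{D2}, let $S(n)$ be the largest $c$ for which some Spin $n$-manifold has $\wbar_c\ne0$. Let $S^c(n)$ be its Spin$^c$ analogue.

In \cite{DW} there is an upper bound for $S(n)$, together with values for $n\le23$ and $n=32,33$ obtained from Adams spectral sequence calculations. Davis (\cite{D1}) then computed $ko_*(K(\zt,2))$ and deduced that $\wbar_{n-2}$ can be nonzero on a Spin manifold of dimension $n>2$ exactly when $n$ is a 2-power $\ge8$. The best general result known to us is in his recent paper \cite{D2}. It says that
$$8m-2\alpha(m)\le S(8m+b)\le 8m-\alpha(m),\qquad 0\le b\le7,$$
with improvements by 1 or 2 in certain cases. Our first theorem closes this gap.

\begin{thm}\label{main}
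For $m\ge1$, let $m'$ be the largest odd divisor of $m$, and put
$$\eps(m,b)=\begin{cases}
1&b=0,1,\ \ m'\equiv1\ (4)\\
2&b=0,1,\ \ m'\equiv3\ (4)\\
0&b=2,3,\ \ m\text{ even}\\
1&b=2,3,\ \ m\text{ odd}\\
0&4\le b\le7.\end{cases}$$
\begin{itemize}
\item[a.] If $0\le b\le7$, then $S(8m+b)=8m-\alpha(m)-\eps(m,b)$.
\item[b.] If $0\le b\le3$, then $S^c(4m+b)=4m-\alpha(m)-\eps(m,b)$.
\end{itemize}
Also, $S(n)=0$ for $n<8$, and $S^c(n)=0$ for $n<4$.
\end{thm}

Table \ref{T1} lists the first values. They agree with \cite{DW} and \cite{D2} with one exception: those papers state that $S(12)=6$, whereas the correct value is 7. A short direct check is given in Remark \ref{twelve}. The theorem concerns only what Stiefel-Whitney classes detect. We do not claim that all Spin $n$-manifolds immerse in $\R^{n+S(n)}$.

\begin{table}[ht]
\caption{Values of $S(n)$}\label{T1}
\small
\begin{tabular}{c|cccccccccc}
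$n$&8--11&12--15&16--17&18--23&24--25&26--27&28--31&32--33&34--39&40--43\\
\hline
$S(n)$&6&7&14&15&20&21&22&30&31&37
\end{tabular}
\end{table}

Theorem \ref{main} is a case of a more general problem: which polynomials in the Stiefel-Whitney classes vanish on all $n$-manifolds of a given kind? Brown and Peterson (\cite{BP}) solved this for unoriented and oriented manifolds. Wilson (\cite{W}) found that Spin manifolds satisfy relations which do not follow from Poincar\'e duality and the action of the Steenrod algebra $A$. The next two theorems together solve the problem for Spin and Spin$^c$ manifolds.

Spectra are localized at 2, $H$ is the mod 2 Eilenberg-MacLane spectrum, and homology and cohomology of pointed spaces are reduced. Let $K_k=K(\zt,k)$, with fundamental class $\io_k$, and let
$$J=\zt[\xi_0,\xi_1,\xi_2,\ldots].$$
A monomial $\prod\xi_i^{r_i}$ has \emph{degree} $\sum2^ir_i$ and \emph{length} $\sum r_i$. Those of degree $n$ and length $k$ span $J_{n,k}$. Setting $\xi_0=1$ embeds $J_{n,k}$ in Milnor's dual of $A$, and there is a surjection $\phi:H_n(K_k)\to J_{n,k}$ defined by $\la\theta,\phi(a)\ra=\la\theta\io_k,a\ra$ for $\theta\in A$. Suppose that $E$ is a connective spectrum with $H^0E=\zt$, generated by $1_E$. We define $R(E)\subset J$ to be the sum, over $n,k\ge0$, of the images of
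$$E_n(K_k)\xrightarrow{\ 1_E\ }H_n(K_k)\xrightarrow{\ \phi\ }J_{n,k}.$$
For example, $R(H)=J$.

Let $ko\la i\ra$ be the $(i-1)$-connected cover of $ko$, and put $ko'=\Sigma^{-2}ko\la2\ra$. For $G=\mathrm{Spin}$ or $\mathrm{Spin}^c$ there is a splitting $MG\simeq\bigvee_i\Sigma^{d_i}E_i$ (\cite{ABP}, \cite{St2}). Each $E_i$ is $ko$, $ko'$, or $H$ in the Spin case, and $ku$ or $H$ in the Spin$^c$ case. Let $U_i\in H^{d_i}(MG)$ correspond to $1_{E_i}$. These classes generate $H^*(MG)$ over $A$. One of them is the Thom class $U$, whose summand is $ko$ or $ku$. The following reduction extends \cite[Theorem 1.2]{DW}, and is proved at the end of the section. As usual, $\chi$ is the conjugation of $A$.

\begin{thm}\label{reduce}
Let $c\in H^{n-k}(BG)$ with $k\ge0$, and write $cU=\sum\chi(\theta_i)U_i$. Then $c$ vanishes on the stable normal bundle of every $n$-manifold with $G$-structure if and only if, for each $i$, the operation $\theta_i$ pairs trivially with $R(E_i)\cap J_{n-d_i,k}$.
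\end{thm}

Our main work is the calculation of the spaces $R(E)$. Let
$$P=\zt[\xi_1^4,\xi_2^2,\xi_3,\xi_4,\ldots],\qquad P'=\zt[\xi_1^4,\xi_2^2,\xi_3^2,\xi_4,\xi_5,\ldots].$$
Let $P''$ be spanned by 1 and those monomials of $P$ which satisfy the condition
\begin{equation}\label{cond}
\text{if $j$ is minimal with $r_j\ne0$, then $r_j$, $r_{j+1}$, and $r_{j+2}$ are even.}
\end{equation}
Thus $P''\subset P'\subset P$, and all degrees in $P$ are multiples of 8. Below, braces denote linear spans, and $\zeta=\xi_1^3+\xi_0^2\xi_2$.

\begin{thm}\label{image}\mbox{}
\begin{itemize}
\item[i.] $R(ko)=\{1,\xi_0\}(P''+\xi_0^2P')+\xi_0^4P[\xi_0]$.
\item[ii.] $R(ku)=\{1,\xi_0\}(P''+\xi_1^2P')+\xi_0^2P[\xi_0,\xi_1^2]$.
\item[iii.] $R(ko')=\{1,\xi_0\}(P''+\xi_1\xi_2P')+\{\xi_0^2,\xi_1,\xi_1^2,\zeta,\xi_1\zeta\}P[\xi_0]$.
\end{itemize}
\end{thm}

In Section \ref{algsec} we collect the algebra that we need and deduce Theorem \ref{main} from Theorem \ref{image}. Section \ref{exsec} shows that each space in Theorem \ref{image} is at least as large as stated. Sections \ref{nonI} and \ref{nonII} show that it is no larger. We never need to compute the groups $ko_*(K_k)$.

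\begin{proof}[Proof of Theorem \ref{reduce}]
Operations of positive degree vanish on spherical homology classes. So for $a\in\pi_*(E\wedge X)$, $e\in H^*E$, and $w\in H^*X$, we have the standard identity
\begin{equation}\label{chi}
\la\theta e\otimes w,a\ra=\la e\otimes\chi(\theta)w,a\ra.
\end{equation}
By Poincar\'e duality, $c$ vanishes on $M^n$ exactly when $\la cx,[M]\ra=0$ for every $x\in H^k(M)$. By the Pontryagin-Thom construction, this holds for all $M$ exactly when $\la cU\otimes\io_k,a\ra=0$ for all $a\in\pi_n(MG\wedge K_k)$. The components $a_i\in(E_i)_{n-d_i}(K_k)$ of $a$ can be chosen independently, and (\ref{chi}) gives $\la cU\otimes\io_k,a\ra=\sum\la1_{E_i}\otimes\theta_i\io_k,a_i\ra$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{algsec}

Write $\sq_iy=\sq^{|y|-i}y$, let $Q_0$ and $Q_1$ be the Milnor primitives, and put
$$\Lambda=\sq^2\sq^1\sq^2,\qquad\Theta=\sq^1\Lambda=\Lambda\sq^1=\sq^2\sq^2\sq^2=\sq^5\sq^1.$$
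Let $V$ be the ring endomorphism of $J$ with $V\xi_0=0$ and $V\xi_i=\xi_{i-1}$ for $i>0$. The algebra $J$ is familiar from Miller's work (\cite{Mi}), and the following facts are standard.

\begin{prop}\label{facts}\mbox{}
\begin{itemize}
\item[i.] For $k\ge1$, the space of primitives in $H^*(K_k)$ is $A\io_k$, and its part of degree $n$ is dual to $J_{n,k}$. Thus $J$ is a right $A$-module, with $\la\theta w,f\ra=\la w,f\theta\ra$.
\item[ii.] The map $\phi$ is multiplicative for the pairings $K_k\wedge K_l\to K_{k+l}$.
\item[iii.] The total square acts on $J$ as the ring map with $\xi_0\mapsto\xi_0$ and $\xi_i\mapsto\xi_i+\xi_{i-1}$. In particular, $Q_0$ acts as $\xi_0\partial/\partial\xi_1$ and $Q_1$ acts as $\xi_0\partial/\partial\xi_2$.
\item[iv.] The dual of $\sq_l$ sends a monomial to the sum, over all subsets of its factors having total degree $l$, of the result of keeping those factors and applying $V$ to the others. In particular, $\la w^2,f\ra=\la w,Vf\ra$.
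\end{itemize}
\end{prop}

\begin{proof}
By Serre's theorem, the primitives have as a basis the classes $\sq(r_1,r_2,\ldots)\io_k$ with $\sum r_i\le k$. This gives (i). Part (ii) is the Cartan formula for the Milnor basis (\cite{Mil}). It reduces (iii) to the case $K_1=RP^\infty$, where it is immediate. Part (iv) follows from (iii) by comparing degrees.
\end{proof}

The ring $J$ is free over $P[\xi_0]$ on the eight monomials in Table \ref{T2}, and $\sq^1$ and $\sq^2$ act $P[\xi_0]$-linearly.

\begin{table}[ht]
\caption{Right action on a basis of $J$ over $P[\xi_0]$}\label{T2}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|cccccccc}
f&1&\xi_1&\xi_1^2&\xi_1^3&\xi_2&\xi_1\xi_2&\xi_1^2\xi_2&\xi_1^3\xi_2\\
\hline
f\sq^2&0&0&\xi_0^2&\xi_0^2\xi_1&\xi_1&\xi_1^2&\zeta&\xi_1\zeta\\
f\sq^2\sq^1&0&0&0&\xi_0^3&\xi_0&0&\xi_0\xi_1^2&\xi_0^3\xi_2\\
f\Lambda&0&0&0&0&0&0&\xi_0^3&\xi_0^3\xi_1
\end{array}$
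\end{table}

\begin{lem}\label{alg} For the right action on $J$, the following hold.
\begin{itemize}
\item[a.] $\ker\sq^1\cap\ker\sq^2=P[\xi_0]$ and $J\Theta=\xi_0^4P[\xi_0]$.
\item[b.] $\ker Q_0\cap\ker Q_1=P[\xi_0,\xi_1^2]$ and $JQ_0Q_1=\xi_0^2P[\xi_0,\xi_1^2]$.
\item[c.] $J\sq^2=\{\xi_0^2,\xi_1,\xi_1^2,\zeta,\xi_1\zeta\}P[\xi_0]$ and $\ker(\sq^2\sq^1)=\{1,\xi_0\}(P+\xi_1\xi_2P)+J\sq^2$.
\item[d.] In degrees congruent to $1$ mod $8$, $\ker\Lambda\subset J\sq^2+J\sq^2\sq^1$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) and the first half of (c) are read off from Proposition \ref{facts}(iii) and the table. The table also shows that $\ker(\sq^2\sq^1)=\{1,\xi_1,\xi_1^2,\zeta,\xi_1\xi_2\}P[\xi_0]$. The rest of (c) follows, since
\begin{equation}\label{cong}
\xi_0^2\equiv0\quad\text{and}\quad\xi_0^2\xi_1\xi_2\equiv\xi_1^4\pmod{J\sq^2}.
\end{equation}
The kernel of $\Lambda$ is generated by the first six basis elements. So an element of it with degree 1 mod 8 lies in $\{\xi_0,\xi_1,\xi_1^2,\xi_0^3\xi_1^3,\xi_0^5\xi_2,\xi_0^3\xi_1\xi_2\}P[\xi_0]$. These six generators lie in $J\sq^2+J\sq^2\sq^1$ by the table, because $\xi_0^3\xi_1^3=\xi_0^3\zeta+\xi_0^5\xi_2$ and $\xi_0^3\xi_1\xi_2=\xi_0\xi_1\zeta+\xi_0\xi_1^4$.
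\end{proof}

By \cite{St1}, the cohomology modules of $ko$, $ku$, $\Sigma^{-1}ko\la1\ra$, $ko'$, and $\Sigma^{-4}ko\la4\ra$ are the quotients of $A$ by the left ideals
\begin{equation}\label{stong}
A(\sq^1,\sq^2),\quad A(Q_0,Q_1),\quad A\sq^2,\quad A\sq^3,\quad A(\sq^1,\sq^5),
\end{equation}
respectively.

\begin{prop}\label{formal}\mbox{}
\begin{itemize}
\item[a.] If a map $E\to\Sigma^iF$ pulls $1_F$ back to $\theta1_E$, then $R(E)\chi(\theta)\subset R(F)$.
\item[b.] $R(ko)\subset P[\xi_0]$, $R(ku)\subset P[\xi_0,\xi_1^2]$, and $R(ko')\subset\ker(\sq^2\sq^1)$.
\item[c.] $R(ko)\subset R(ku)\subset R(ko')$. The first two are subrings of $J$ containing $\xi_0$, and the third is an $R(ko)$-module.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from (\ref{chi}). The same identity shows that $R(E)\chi(\theta)=0$ whenever $\theta1_E=0$, which gives (b). The inclusions in (c) come from complexification $ko\to ku$ and realification $\Sigma^2ku\to ko\la2\ra$, each of which is onto on the lowest homotopy group. The bottom cell of $K_1$ gives $\xi_0$, and the products come from Proposition \ref{facts}(ii).
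\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{image}]
Let $R=R(ko)$ and $a=3$ in the Spin case, and let $R=R(ku)$ and $a=2$ in the Spin$^c$ case. We have $\wbar_cU=\sq^cU$, and $\chi\sq^{n-k}$ takes the value 1 on every monomial in $J_{n,k}$ (\cite{Mil}). Since $R$ is spanned by monomials, Theorem \ref{reduce} shows that $\wbar_{n-k}$ is nonzero on some $n$-manifold exactly when $R$ contains a monomial of degree $n$ and length $k$. We must minimize $k$.

Write $n=2^am+b$ with $0\le b<2^a$. A monomial of degree $n$ in $R$ has the form $\xi_0^bg$, with $g$ of degree $2^am$. This disposes of $m=0$. For $m\ge1$, the shortest $g$ of this degree is the squarefree monomial $g_0$, of length $\alpha(m)$. Those of length $\alpha(m)+1$ are obtained from $g_0$ by \emph{splitting} one factor, that is, replacing some $\xi_i$ by $\xi_{i-1}^2$. None of these involves $\xi_0$, and in the Spin case none involves $\xi_1$.

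If $b\ge4$, then $\xi_0^bg_0\in R$. If $b=2$ or 3, then $\xi_0^bg_0\in R$ exactly when $\xi_a$ does not divide $g_0$, that is, when $m$ is even. When $m$ is odd, splitting $\xi_a$ gives a monomial in $R$.

If $b=0$ or 1, the requirement on these monomials $g$ is (\ref{cond}). Let $\xi_e$ be the first variable in $g_0$. The requirement fails for $g_0$. It still fails after splitting a factor other than $\xi_e$, since $r_e$ remains odd. After splitting $\xi_e$, it holds exactly when $\xi_{e+1}$ does not divide $g_0$, that is, when $m'\equiv1$ mod 4. If $m'\equiv3$ mod 4, then replacing $\xi_e\xi_{e+1}$ by $\xi_{e-1}^2\xi_e^2$ succeeds. In every case, the least $k$ is $b+\alpha(m)+\eps(m,b)$.
\end{proof}

\section{Existence of manifolds}\label{exsec}

We shall use the theorem of Margolis (\cite{Mar}) that, for $E$ bounded below and of finite type, passing to cohomology gives a bijection
\begin{equation}\label{marg}
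[H,E]\xrightarrow{\ \approx\ }\Hom_A(H^*E,A).
\end{equation}
By (\ref{stong}), there are maps from $H$ to suspensions of $ko$, $ku$, $ko'$, and $\Sigma^{-1}ko\la1\ra$ which pull the generator back to $\Theta$, $Q_0Q_1$, $\sq^2$, and $\sq^2\sq^1$, respectively. So Proposition \ref{formal}(a) gives
\begin{equation}\label{free}
\begin{gathered}
J\Theta\subset R(ko),\qquad JQ_0Q_1\subset R(ku),\qquad J\sq^2\subset R(ko'),\\
J\sq^1\sq^2\subset R(\Sigma^{-1}ko\la1\ra).
\end{gathered}
\end{equation}
By Lemma \ref{alg}, this accounts for the last summand in each part of Theorem \ref{image}.

\begin{rmk}\label{twelve}
This already shows that $S(12)\ge7$. The Adem relations give
$$\Theta\,\chi(\sq^7)\io_5=\sq^5\sq^1\sq^4\sq^2\sq^1\io_5=\sq^9\sq^3\sq^1\io_5=(\sq^3\sq^1\io_5)^2\ne0.$$
Choose an element of $H_{18}(K_5)$ on which this class is nonzero. The map $H\to\Sigma^6ko$ carries it to an element of $ko_{12}(K_5)$ on which $\chi(\sq^7)\io_5$ is nonzero.
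\end{rmk}

The remaining classes are built from these by a construction which doubles $n$ and fixes $k$. It is a bordism version of Cartan's divided square in $H_*(K_k)$. Let $D_rY=(Y^{\wedge r})_{h\Sigma_r}$ be the extended power.

\begin{lem}\label{gamma}
Let $Y$ be a bounded below spectrum of finite type, and let $a\in\pi_0(Y\wedge K_k)$ with $k\ge1$. There is an element $\gamma\in\pi_0(D_2Y\wedge K_k)$ with the following property. If $c\in H^*(D_2Y)$ restricts to $\sum c'\otimes c''\in H^*(Y\wedge Y)$, and $w\in A\io_k$, then
$$\la c\otimes w^2,\gamma\ra=\sum\la c'\otimes w,a\ra\la c''\otimes w,a\ra.$$
\end{lem}

\begin{proof}
The class $a$ comes from a finite subcomplex $X$ of $K_k$. We regard it as an element of the kernel of $\pi_0(Y\wedge X_+)\to\pi_0Y$. Now $X$ is a homotopy retract of a closed manifold $M$ with $\dim M>k$, namely the double of a regular neighborhood in a Euclidean space. By Atiyah duality (\cite{At}), $a$ is therefore represented by a class $x\in H^k(M)$ and a map $\omega:M^{-TM}\to Y$. Suppressing Thom isomorphisms, we have
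\begin{equation}\label{rep}
\la e\otimes\theta\io_k,a\ra=\int_M\omega^*e\cdot\theta x\qquad\text{and}\qquad\int_M\omega^*e=0\qquad(e\in H^*Y).
\end{equation}

Let $\widetilde C$ be the complement in $M\times M$ of an invariant open tubular neighborhood of the diagonal, and let $\pi:\widetilde C\to C=\widetilde C/\Sigma_2$ be the double cover. The inclusion of $\widetilde C$ and the map $\omega$ induce
$$\Omega:C^{-TC}\to D_2(M^{-TM})\to D_2Y.$$
Let $x_1,x_2\in H^k(\widetilde C)$ be the two pullbacks of $x$. On $\partial\widetilde C$, the class $x_1$ is pulled back from $\partial C=P(TM)$. So its transfer $\tr(x_1)$ vanishes on $\partial C$ and lifts to a class $\bar x\in H^k(C,\partial C)$. Since $C^{-TC}$ is dual to $C/\partial C$, the pair $(\Omega,\bar x)$ defines an element $\gamma\in\pi_0(D_2Y\wedge K_k)$.

Let $w=\theta\io_k$. Transfer commutes with $\theta$, so $\theta\bar x$ lifts $\tr(\theta x_1)$. By the projection formula,
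$$\la c\otimes w^2,\gamma\ra=\int_C\Omega^*c\cdot\tr(\theta x_1)\cdot\theta\bar x=\int_{\widetilde C}\pi^*\Omega^*c\cdot\theta x_1\cdot\theta\pi^*\bar x.$$
The image of $\pi^*\bar x$ under $H^k(\widetilde C,\partial\widetilde C)\to H^k(M\times M)$ restricts to $x_1+x_2$ on $\widetilde C$. This restriction is injective because $\dim M>k$, so the image is $x\otimes1+1\otimes x$. The last integral is therefore
$$\sum\int_{M\times M}(\omega^*c'\otimes\omega^*c'')\bigl((\theta x)^2\otimes1+\theta x\otimes\theta x\bigr),$$
and (\ref{rep}) completes the proof.
\end{proof}

The spectrum $D_rS^t$ is the Thom spectrum of $t$ times the permutation representation over $B\Sigma_r$. This virtual bundle is Spin if $4\mid t$, and complex if $2\mid t$. Thom classes and the $E_\infty$ structures of $ko$ and $ku$ thus give maps (see \cite{BMMS})
\begin{equation}\label{power}
D_r(\Sigma^tko)\to\Sigma^{rt}ko\quad(4\mid t),\qquad D_r(\Sigma^tku)\to\Sigma^{rt}ku\quad(2\mid t).
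\end{equation}
They extend the multiplication, and they lift Steenrod's external power in mod 2 cohomology.

\begin{prop}\label{double}
Let $f\in J_{n,k}$ with $k\ge1$.
\begin{itemize}
\item[i.] If $f\in R(ko)$ and $4\mid n$, then $f\in VR(ko)$. If $f\in R(ku)$ and $2\mid n$, then $f\in VR(ku)$.
\item[ii.] If $f\in R(\Sigma^{-1}ko\la1\ra)$ and $n\equiv3$ mod $4$, then $f\in VR(ko')$.
\item[iii.] If $f\in R(ko')$ and $n\equiv2$ mod $4$, then $f\sq^2\in VR(ko)$.
\end{itemize}
\end{prop}

\begin{proof}
In each case, $f$ comes from some $a\in\pi_0(Y\wedge K_k)$, where $Y$ is the $n$-fold desuspension of the given spectrum. We push the element $\gamma$ of Lemma \ref{gamma} forward along a map $D_2Y\to\Sigma^iF$. Suppose that $1_F$ restricts on $Y\wedge Y$ to $e\otimes e$ plus terms of the form $c'\otimes c''+c''\otimes c'$. Then the resulting $f'\in R(F)$ satisfies
$$\la w,Vf'\ra=\la w^2,f'\ra=\la e\otimes w,a\ra\qquad(w\in A\io_k).$$
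So it suffices to find suitable maps, with $e$ the bottom class in (i) and (ii), and with $e$ equal to $\sq^2$ of the bottom class in (iii).

For (i), use (\ref{power}). In (ii), $Y=\Sigma^tko\la1\ra$ with $4\mid t$. By connectivity, the composite $D_2Y\to D_2(\Sigma^tko)\to\Sigma^{2t}ko$ lifts to $\Sigma^{2t}ko\la2\ra$. The lift is nonzero on the bottom cell because $\eta^2\ne0$ in $\pi_2ko$.

In (iii), $Y=\Sigma^tko\la2\ra$ with $4\mid t$, and the analogous composite lifts to $\Sigma^{2t}ko\la4\ra$. The lowest integral homology group of $D_2Y$ is $\zt$, in degree $2t+4$. Hence $H^{2t+4}(D_2Y;\Z_{(2)})=0$, and the map lifts further to $\Sigma^{2t}ko\la8\ra=\Sigma^{2t+8}ko$. Ignoring suspensions, $1_{ko}$ restricts to a symmetric class in $H^8(ko\la2\ra\wedge ko\la2\ra)$. The group $H^4(ko\la2\ra)$ is spanned by $e$, so we need only check that $e\otimes e$ occurs in this class.

The realification of the reduced Hopf bundle gives $\rho:CP^2\to ko\la2\ra$. It pulls the bottom class back to the generator $x$, and so pulls $e$ back to $x^2$. The complexification of $\rho$ has Chern character $x^2$, so that of $\rho\times\rho$ has Chern character $x^2\otimes x^2$. Complexification is an isomorphism on $\pi_8$. It follows that any lift of $\rho\times\rho$ generates $ko\la8\ra^0(CP^2\wedge CP^2)=\Z_{(2)}$. Thus our class is nonzero on $CP^2\wedge CP^2$, and only $e\otimes e$ can contribute to this.
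\end{proof}

\begin{proof}[Proof of the inclusions $\supset$ in Theorem \ref{image}]
Let $T_i=\zt[\xi_i,\xi_{i+1},\ldots]$, and let $\sigma$ be the ring map with $\sigma\xi_i=\xi_{i+1}$. If $Vf'=f$, then $f'-\sigma f$ is the sum of those monomials of $f'$ which are divisible by $\xi_0$. If $f'\in R(ko)$ has degree divisible by 8, these monomials lie in $\xi_0^8P[\xi_0]$, and so in $R(ko)$ by (\ref{free}). Hence
\begin{equation}\label{shift}
\text{if $f\in VR(ko)$ has degree divisible by 4, then $\sigma f\in R(ko)$.}
\end{equation}
In the same way, if $f\in VR(ku)$ has even degree, then $\sigma f\in R(ku)$.

By (\ref{free}), $\xi_0^4T_3\subset R(ko)$ and $\xi_0^2T_3\subset R(ku)$. Proposition \ref{double}(i) now gives
$$\xi_1^4T_4\subset R(ko)\qquad\text{and}\qquad\xi_1^2T_4\subset R(ku).$$
The map $ku\to\Sigma^2ko$ in the Wood cofibration pulls $1_{ko}$ back to $\sq^21_{ku}$. So the second inclusion and Proposition \ref{formal}(a) give
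$$\xi_0^2T_4\subset R(ko).$$

Next let $g\in T_3$ be a monomial. Then $\xi_0\xi_1g=(\xi_1\xi_2g)\sq^1\sq^2$. By (\ref{free}) and Proposition \ref{double}(ii), there is $f'\in R(ko')$, of degree 6 mod 8, with $f'\equiv\xi_1\xi_2\sigma g$ mod $\xi_0$. By Lemma \ref{alg}(c), $f'=\xi_1\xi_2h+f''$ with $h\in P$ and $f''\in J\sq^2$. Modulo $\xi_0$, the element $f''$ involves only even powers of $\xi_2$, so $h=\sigma g$. Since $f''\in R(ko')$, we conclude that
$$\xi_1\xi_2T_4\subset R(ko').$$
Proposition \ref{double}(iii) then gives $\xi_1^2T_4\subset VR(ko)$, and so $\xi_2^2T_5\subset R(ko)$ by (\ref{shift}). Repeated use of Proposition \ref{double}(i) and (\ref{shift}) yields
$$\xi_j^2T_{j+3}\subset R(ko)\qquad\text{for all }j\ge2.$$

In particular, $R(ko)$ contains $\xi_1^4$ and all $\xi_j^2$ with $j\ge2$. Every monomial of $P''$ other than 1 is a product of these with a monomial of $\xi_1^4T_4$ or of some $\xi_j^2T_{j+3}$ with $j\ge2$. Hence $P''\subset R(ko)$. Since $P'=\zt[\xi_1^4,\xi_2^2,\xi_3^2]\,T_4$, the remaining inclusions follow from Proposition \ref{formal}(c).
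\end{proof}

\section{Nonexistence of manifolds, I}\label{nonI}

Call a class in $H^N(X)$ \emph{negligible} if it vanishes on the image of $ko'_N(X)\to H_N(X)$. Sums and pullbacks of negligible classes are negligible. For a class $y$ of odd degree $s$, define
$$\Phi y=\sq_1y+\sq_3\sq^1y=\sq^{s-1}y+\sq^{s-2}\sq^1y,$$
a class of degree $2s-1$. We have $\sq^1\Phi y=y^2$ and $\sq_3(y^2)=0$. Therefore
\begin{equation}\label{iter}
\Phi^jy=(\sq_1)^{j-1}\Phi y\qquad(j\ge1).
\end{equation}
All the relations that we need beyond Proposition \ref{formal}(b) come from the next theorem.

\begin{thm}\label{rel}
Let $X$ be a pointed space, and let $z\in H^d(X)$ with $d\equiv2$ mod $4$. Then $\Phi^j(\sq^2\sq^1z)$ is negligible for all $j\ge0$.
\end{thm}

In Section \ref{nonII} we deduce this from the following result, whose proof occupies the present section. Here $ko/2=ko\wedge(S^0\cup_2e^1)$.

\begin{prop}\label{BGprop}
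Let $X$ be a pointed space with $KO_*(X)=0$. Suppose that $s\equiv1$ mod $4$ and that $y\in H^s(X)$ lifts to $(ko/2)^s(X)$. Then $\Phi^jy$ is negligible for all $j\ge0$.
\end{prop}

Let $W=S^2\cup_2e^3$, with homology generators $m_2$ and $m_3$. Write $q_i:H_d\to H_{2d+i}$ for the Dyer-Lashof operations. We recall the following from \cite{CLM}. The algebra $H_*(\Omega^\infty\Sigma^\infty W)$ is polynomial on the primitive classes $q_{i_1}\cdots q_{i_l}m$, where $1\le i_1\le\cdots\le i_l$ and $m\in\{m_2,m_3\}$. Give such a class weight $2^l$. Then the dual Steenrod operations preserve weight, and the part of weight $r$ is $H_*(D_rW)$. For $v\in H_*(D_rW)$, the class $q_iv$ is the image of $e_i\otimes v\otimes v$ under $D_2D_rW\to D_{2r}W$.

The proof of part (b) below borrows an idea from Mahowald (\cite{Mah}).

\begin{lem}\label{B}
Let $r=2^j$. There are a finite spectrum $B$ of dimension $4r-1$, with a single top cell, and a map $B\to D_rW$ such that
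\begin{itemize}
\item[a.] the top homology class of $B$ maps to $m_3$ if $j=0$, and to $q_1^{j-1}(q_1m_3+q_3m_2)$ if $j\ge1$;
\item[b.] the composite $B\to S^{4r-1}\xrightarrow{\eta^2}\Sigma^{4r-3}KO$ is essential.
\end{itemize}
\end{lem}

\begin{proof}
We have $H_*(\Omega^2S^3)=\zt[x_0,x_1,\ldots]$, where $x_i$ is primitive of degree $2^{i+1}-1$ and weight $2^i$, and $\sq^1_*x_{i+1}=x_i^2$. By \cite{Sn}, both $\Omega^2S^3$ and $\Omega^\infty\Sigma^\infty W$ split stably as the wedge of the quotients of their weight filtrations. Let $B$ be the summand of $\Omega^2S^3$ of weight $2r$. Its top class is $x_{j+1}$, the only nonzero class of degree $4r-1$ and weight at most $2r$. The summand of weight 2 is $W$, and the projection onto it is adjoint to a map of spaces $h:\Omega^2S^3\to\Omega^\infty\Sigma^\infty W$. Our map is the stable composite
$$B\to\Omega^2S^3\xrightarrow{\ h\ }\Omega^\infty\Sigma^\infty W\to D_rW.$$

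The class $h_*x_{j+1}$ is primitive of odd degree $4r-1$. So it is a sum of polynomial generators, all of weight at most $r$. The image of the top class of $B$ is thus its component $p_j$ of weight $r$. We have $p_0=m_3$ and $\sq^1_*p_j=p_{j-1}^2$. For $j\ge1$, the only generators of this degree and weight are $q_1^jm_3$ and $q_1^{j-1}q_3m_2$. Indeed, $\sum_{l=1}^j2^{l-1}(i_l-1)$ must be 0 for $m_3$, and $2^j$ for $m_2$. In the latter case, monotonicity forces $i_j=3$.

The Nishida relations give $\sq^1_*q_1v=v^2$ for $|v|$ odd, and also
$$\sq^1_*q_3m_2=0,\qquad\sq^2_*q_1m_3=\sq^2_*q_3m_2=q_1m_2.$$
Since $H_5(\Omega^2S^3)$ has no nonzero primitives, $\sq^2_*x_2=0$. It follows that $p_1=q_1m_3+q_3m_2$. For $j\ge2$, we have $p_j=q_1v$ for some $v$ with $v^2=p_{j-1}^2$, and so $v=p_{j-1}$. This proves (a).

By \cite{BP2}, $B\simeq\Sigma^{2r}B(r)$, where $B(r)$ is the Brown-Gitler spectrum. By \cite{BG}, the map $B(r)_q(Z)\to H_q(Z)$ is onto for every CW complex $Z$ and every $q\le2r+1$. Take $Z=RP^\infty$ and $q=2r$. Writing $B^\vee$ for the Spanier-Whitehead dual, we obtain a stable map $\Sigma^{4r}B^\vee\to RP^\infty$ which is nonzero on $\io_1^{2r}=\sq^r\cdots\sq^2\sq^1\io_1$. It is therefore nonzero on $\io_1$. So it carries the bottom cell $S^1$ of $\Sigma^{4r}B^\vee$, which is dual to the top cell of $B$, to the bottom cell of $RP^\infty$.

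It remains to recall that $\eta^2$ on this cell is nonzero in $KO_3(RP^\infty)$. In the Atiyah-Hirzebruch spectral sequence, the nonzero groups of total degree 4 are $H_p(RP^\infty;\zt)$ with $p\equiv2,3$ mod 8. They consist of $d^2$-boundaries, since $\sq^2\io_1^p\ne0$. So nothing of total degree 3 is hit, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BGprop}]
Put $t=s+3$, a multiple of 4. A lift of $y$ is adjoint to a map $X\wedge W\to\Sigma^tko$. Its mod 2 reduction $u_1$ has slant products $u_1/m_3=y$ and $u_1/m_2=\sq^1y$. The diagonal of $X$ and (\ref{power}) give maps
$$\psi_r:X\wedge D_rW\to D_r(X\wedge W)\to D_r(\Sigma^tko)\to\Sigma^{rt}ko.$$
Let $u_r$ be the mod 2 reduction of $\psi_r$. The pullback of $u_{2r}$ to $X\wedge D_2D_rW$ is the external square of $u_r$, restricted along the diagonal of $X$. By Steenrod's definition of the squares,
$$u_{2r}/q_iv=\sq_i(u_r/v).$$
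Now let $r=2^j$, and let $\psi\in ko^{rt}(X\wedge B)$ be the pullback of $\psi_r$. By Lemma \ref{B}(a) and (\ref{iter}), the slant product of the reduction of $\psi$ with the top class of $B$ is $\Phi^jy$. Its degree is $N=rt-(4r-1)$.

Let $a\in ko'_N(X)$. Since $ko'$ is a $ko$-module, we may pair $\psi$ with $a$ to obtain an element of
$$(ko')^{4r-1}(B)\cong H^{4r-1}(B)=\zt.$$
By the above, this element is $\la\Phi^jy,a\ra$. The $ko$-module map $ko'\to\Sigma^{-2}KO$ sends the generator of $\pi_0$ to $\eta^2$, so it is injective on this group by Lemma \ref{B}(b). But it sends $a$ to zero, because $KO_*(X)=0$. Hence $\la\Phi^jy,a\ra=0$.
\end{proof}

\section{Nonexistence of manifolds, II}\label{nonII}

By \cite{AH}, the space $K_d$ is acyclic for complex $K$-theory if $d\ge2$, and so $KO\wedge K_d$ is contractible. The class $\sq^2\sq^1\io_d$ does not in general lift to $ko/2$, so Proposition \ref{BGprop} does not apply to it directly. The next lemma gets around this. Its proof uses the Pontryagin square as a quadratic refinement of the cup product, as in \cite{Br}, and its correction term comes from the form $z\sq^2z$ studied in \cite{LS}.

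\begin{lem}\label{lift}
Let $d\equiv2$ mod $4$ and $z=\io_d$. Then the class
$$y=\Phi(\sq^2\sq^1z)+\sq^2\sq^1(z\sq^2z)\in H^{2d+5}(K_d)$$
lifts to $(ko/2)^{2d+5}(K_d)$.
\end{lem}

\begin{proof}
Write $K=K_d$, with addition $\mu:K\times K\to K$. For $u$ in any cohomology theory of $K$, regard $\cro(u)=\mu^*u-\mathrm{pr}_1^*u-\mathrm{pr}_2^*u$ as a class on $K\wedge K$. We first show that
\begin{equation}\label{three}
\sq^2y=0,\qquad\sq^2\sq^1y=0,\qquad\cro(y)=\Lambda(z\otimes z).
\end{equation}
We then construct a class which lifts to $ko/2$ and has the same three properties, and we compare the two.

Let $v=\sq^2\sq^1z$, and write its degree as $4i+1$. The Adem relations give
$$\sq^2\Phi v=(\sq^{4i+2}+\sq^{4i+1}\sq^1)v+\sq^{4i+1}\sq^1v=0.$$
Since $\sq^2\sq^2\sq^1=0$, the first equation of (\ref{three}) follows. For the second, put $z_l=\sq^lz$ for $l\le3$, and $z_l=\sq^2z_{l-2}$ for $4\le l\le6$. Then $\sq^1v=z_4$, so $\sq^2\sq^1\Phi v=\sq^2(v^2)=z_4^2$. Three applications of $\sq^2$ give
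$$zz_2\ \mapsto\ z_2^2+z_1z_3+zz_4\ \mapsto\ z_3^2+z_3v+z_1z_5+z_2z_4+zz_6\ \mapsto\ z_4^2.$$
Thus $\Theta(zz_2)=z_4^2$ as well, which proves the second equation. For the third, note that $\Phi v$ is primitive, that $\cro(zz_2)=\sq^2(z\otimes z)+z_1\otimes z_1$, and that $\sq^1(z_1\otimes z_1)=0$.

Let $\kappa:H\Z\to\Sigma^5ko$ be the connecting map of the cofibration $\Sigma^{-4}ko\la8\ra\to\Sigma^{-4}ko\la4\ra\to H\Z$. By (\ref{stong}), $\kappa^*1_{ko}=\sq^5$. Let $\beta$ and $\beta_4$ be the integral Bocksteins for $\zt$ and $\Z_4$. Put $\delta=\kappa\beta:H\to\Sigma^6ko$, so that $\delta^*1_{ko}=\Theta$. Since $H^*(ko/2)=A/A(\sq^2,\sq^2\sq^1)$, (\ref{marg}) provides a map $\bar\delta:H\to\Sigma^5ko/2$ which pulls the generator back to $\Lambda$. It also shows that
$$\partial\bar\delta=\delta\qquad\text{and}\qquad\delta\sq^1=\delta\sq^2=0,$$
where $\partial:ko/2\to\Sigma ko$ is the Bockstein.

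The Pontryagin square $\mathfrak P\in H^{2d}(K;\Z_4)$ reduces to $z^2$, and $\cro(\mathfrak P)$ is the image of $z\otimes z$ under $\zt\subset\Z_4$. Let $b=\kappa\beta_4\mathfrak P\in ko^{2d+6}(K)$. Then $\cro(b)=\delta(z\otimes z)$. Because $d\equiv2$ mod 4, we also have
$$2b=\delta(z^2)=\delta(\sq^2\sq^{d-2}z+\sq^1\sq^{d-2}\sq^1z)=0.$$
So $b=\partial\tilde y$ for some $\tilde y\in(ko/2)^{2d+5}(K)$. The difference $\cro(\tilde y)-\bar\delta(z\otimes z)$ is killed by $\partial$, and hence comes from $ko^{2d+5}(K\wedge K)$.

This last group is zero. Indeed, $K\wedge K$ is $KO$-acyclic and $(2d-1)$-connected, and the highest nonzero homotopy group of $KO/ko$ is $\pi_{-4}=\Z_{(2)}$. Therefore
$$ko^{2d+5}(K\wedge K)\cong(KO/ko)^{2d+4}(K\wedge K)\cong\Hom(\zt,\Z_{(2)})=0.$$
Hence $\cro(\tilde y)=\bar\delta(z\otimes z)$, and the reduction $y'\in H^{2d+5}(K)$ of $\tilde y$ satisfies all three equations (\ref{three}).

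The class $y-y'$ is thus primitive. As a functional on $J_{2d+5,d}$, it vanishes on $J\sq^2+J\sq^2\sq^1$. Since $2d+5\equiv1$ mod 8, Lemma \ref{alg}(d) shows that it vanishes on $\ker\Lambda$. So $y-y'=\Lambda w$ for some $w\in A\io_d$, and $\tilde y+\bar\delta w$ is a lift of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
We use induction on $j$, for all $X$ and $d$ at once. The case $j=0$ follows from (\ref{chi}), since $\sq^31_{ko'}=0$. For $j\ge1$, we may assume that $X=K_d$ and $z=\io_d$. With $y$ as in Lemma \ref{lift},
$$\Phi^j(\sq^2\sq^1z)=\Phi^{j-1}y+\Phi^{j-1}\bigl(\sq^2\sq^1(z\sq^2z)\bigr).$$
The first term is negligible by Proposition \ref{BGprop}. The second is negligible by induction, because $z\sq^2z$ has degree $2d+2\equiv2$ mod 4.
\end{proof}

\begin{prop}\label{key}
If $g\in P$ and $\xi_0g\in R(ko')$, then $g\in P''$.
\end{prop}

\begin{proof}
We may assume that $g$ is homogeneous in degree and length, and has positive degree. Put $L_j=\zt[\xi_j^2,\xi_{j+1}^2,\xi_{j+2},\xi_{j+3},\ldots]$, so that $P\subset L_1$. We claim that if $g\in L_j$, then $g$ involves only even powers of $\xi_{j+2}$.

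Granting this, the monomials of $g$ which involve $\xi_j$ lie in $P''$. We may subtract them from $g$, since $\xi_0P''\subset R(ko')$ by Section \ref{exsec}. What is left lies in $L_{j+1}$. After finitely many such steps nothing is left, and the proposition follows.

To prove the claim, note that the degree of $g$ is divisible by $2^{j+1}$, and by 8 if $j=1$. If $j\ge2$, multiplying $g$ by $\xi_j^2\in R(ko)$ affects neither the hypothesis nor the conclusion. So we may assume that $g$ has degree $2^{j+2}i$ with $i\ge1$.

If $h\in\zt[\xi_1^2,\xi_2,\xi_3,\ldots]$, then Proposition \ref{facts}(iv) shows that the dual of $\sq_1$ sends $\xi_0h$ to $\xi_0Vh$. The dual of $\sq_3$ sends it to 0, because the number of ways to keep one factor $\xi_1$ is even. Thus $\la\Phi w,\xi_0h\ra=\la w,\xi_0Vh\ra$. This applies to $h=g,Vg,\ldots,V^{j-1}g$.

Let $k$ be the length of $\xi_0g$, and let $z\in A\io_k$ have degree $4i-2$. By Theorem \ref{rel},
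$$0=\la\Phi^j(\sq^2\sq^1z),\xi_0g\ra=\la z,(\xi_0V^jg)\sq^2\sq^1\ra=\la z,\xi_0^2\,\partial(V^jg)/\partial\xi_2\ra.$$
For the last step, $\sq^1$ kills $\xi_0V^jg$, so $\sq^2\sq^1$ acts on it as $Q_1$. Since $z$ is arbitrary, $\partial(V^jg)/\partial\xi_2=0$. On $L_j$, the map $V^j$ simply renames the variables, and the claim follows.
\end{proof}

\begin{proof}[Proof of the inclusions $\subset$ in Theorem \ref{image}]
Let $g\in P$, and note that $\xi_1^4g\in P''$ if and only if $g\in P'$. Using the products and inclusions in Proposition \ref{formal}(c), we obtain four implications.
\begin{itemize}
\item[a.] If $\xi_0^ig\in R(ko')$ with $i\le1$, then $g\in P''$, by Proposition \ref{key}.
\item[b.] If $\xi_0^i\xi_1\xi_2g\in R(ko')$ with $i\le3$, then $g\in P'$. Indeed, $\xi_0^3\xi_1\xi_2g\in R(ko')$. So $\xi_0\xi_1^4g\in R(ko')$ by (\ref{cong}) and (\ref{free}), and (a) applies.
\item[c.] If $\xi_0^ig\in R(ko)$ with $i\le3$, then $g\in P'$. To see this, multiply by $\xi_1\xi_2\in R(ko')$ and use (b).
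\item[d.] If $\xi_0^i\xi_1^2g\in R(ku)$ with $i\le1$, then $g\in P'$. To see this, multiply by $\xi_1^2\in R(ku)$ and use (a).
\end{itemize}
Now take a homogeneous element of one of the three spaces, and reduce it modulo the last summand in Theorem \ref{image}. We use Proposition \ref{formal}(b), Lemma \ref{alg}, and its degree mod 8. For $ko$, it becomes $\xi_0^ig$ with $i\le3$. For $ku$, it becomes $\xi_0^ig$ or $\xi_0^i\xi_1^2g$ with $i\le1$. For $ko'$, it becomes $\xi_0^ig$ or $\xi_0^i\xi_1\xi_2g$ with $i\le1$. In each case $g\in P$, and (a)--(d) give the asserted restriction on $g$.
\end{proof}

We end with an application to the Wu classes $v_{4q}$. Wilson (\cite{W}) and Landweber and Stong (\cite{LS}) showed that $\sq^3v_{4q}$ vanishes on Spin manifolds of dimension $8q+2$. Yang (\cite{Y}) treated Spin$^c$ manifolds of dimension at most $8q+1$, and conjectured that the vanishing fails for these in dimension $8q+2$. We recover these relations and confirm the conjecture.

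\begin{cor}
For $q\ge1$, the least dimension in which $\sq^3v_{4q}$ can be nonzero is $8q+4$ for Spin manifolds, and $8q+2$ for Spin$^c$ manifolds.
\end{cor}

\begin{proof}
We have $v_{4q}U=\chi(\sq^{4q})U$ and $Q_0U=Q_1U=0$. The relation $\sq^{4q}\sq^1=Q_0\sq^{4q}+Q_1\sq^{4q-2}$ gives $\sq^1v_{4q}=0$. Hence $(\sq^3v_{4q})U=(Q_1v_{4q})U=\chi(\sq^{4q}Q_1)U$.

Taking products with circles, it suffices to consider dimensions $8q+l$, with $0\le l\le4$ for Spin and $0\le l\le2$ for Spin$^c$. A monomial of this degree in $R(ko)$ or $R(ku)$ has the form $\xi_0^lg$. By Proposition \ref{facts},
$$(\xi_0^lg)\sq^{4q}Q_1=\xi_0^{l+1}\,\partial(Vg)/\partial\xi_2.$$
Theorem \ref{image} shows that this is zero for $l\le3$ in the Spin case, and for $l\le1$ in the Spin$^c$ case. For the next value of $l$ we may take $g=\xi_1^{4q-4}\xi_3$, and the result is a power of $\xi_0$. Now apply Theorem \ref{reduce}.
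\end{proof}

\end{document}
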